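\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\peta}{\tilde\eta}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Ground configurations at arbitrary disorder]{Localized interfaces at arbitrary disorder strength in the ferromagnet with a power-law tail}
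\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising ferromagnet on $\Z^D$ with independent random couplings bounded below by a multiple of $|x-y|^{-\alpha}$, in the regime $\alpha>D+1$ of finite surface tension. The disorder may be arbitrarily strong. For $D\ge 6$ and $\alpha<\frac32(D-1)$ we prove that every direction is the normal of a ground configuration with a localized interface. Consequently there is a continuum of ground configurations. For horizontal interfaces we obtain a non-constant ground configuration which is a covariant function of the disorder. In a larger range of $\alpha$, which is non-empty exactly when $D\ge3$, we prove that non-constant ground configurations exist.

The results apply to the nearest-neighbor disordered ferromagnet with any bounded disorder distribution, once an arbitrarily weak tail is added to it. They do not cover the model without a tail.
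\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf The model.}
Let $D\ge3$ and $d:=D-1$. Vertices of $\Z^D$ are written as $x=(v,k)$ with $v\in\Z^d$ and $k\in\Z$. We consider configurations $\sigma\colon\Z^D\to\{-1,1\}$ with the formal Hamiltonian
\begin{equation}\label{eq:H}
H^\eta(\sigma):=-\sum_{\{x,y\}}\eta_{xy}\sigma_x\sigma_y ,
\end{equation}
where the sum is over unordered pairs of distinct vertices. Throughout the paper the couplings $\eta_{xy}$ are independent, the law of $\eta_{xy}$ depends only on the Euclidean distance $|x-y|$, and
\begin{equation}\label{eq:ass}
a|x-y|^{-\alpha}\le\eta_{xy}\le b|x-y|^{-\beta}\qquad\text{for some $a,b>0$ and $D+1<\beta\le\alpha$.}
\end{equation}
The ratio $b/a$ is unrestricted and atoms are allowed. The condition $\beta>D+1$ gives a flat interface finite energy per unit area, as in the nearest-neighbor model. The example to keep in mind is
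\begin{equation}\label{eq:example}
\eta_{xy}=\xi_{xy}1_{|x-y|=1}+\eps|x-y|^{-\alpha},
\end{equation}
where the $\xi_{xy}$ are independent samples from \emph{any} distribution of bounded support in $[0,\infty)$, and $\eps>0$ is as small as one wishes.

\smallskip
\noindent{\bf Ground configurations.}
We call $\sigma$ a \emph{ground configuration} for $\eta$ if no flip of finitely many spins lowers \eqref{eq:H}. The two constant configurations have this property, and the question is whether others do.

Bassan, Gilboa and Peled \cite{BGP} showed that others exist in the nearest-neighbor model when $D\ge4$ and the disorder distribution is sufficiently concentrated. They did so by proving that the horizontal interface is localized. In \cite[Section 9]{BGP} they put forward three expectations which lie beyond their perturbative method:
\begin{enumerate}
\item[(a)] in high dimensions the horizontal interface stays localized however strong the disorder is;
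\item[(b)] for $D\ge6$ tilted interfaces are localized as well;
\item[(c)] non-constant ground configurations exist already for $D=3$, although the interface is expected to be rough there.
\end{enumerate}
We establish versions of all three for models satisfying \eqref{eq:ass}.

\smallskip
\noindent{\bf Localization result.}
Up to a symmetry of the lattice, every hyperplane through the origin has the form $k=\theta\cdot v$ with $\theta\in[0,1]^d$. Our main result therefore covers all directions.

\begin{theorem}[Localization in every direction]\label{thm:loc}
Let $D\ge6$ and assume \eqref{eq:ass} with
\begin{equation}\label{eq:locrange}
\alpha<\tfrac32 d .
\end{equation}
There is $C>0$ such that the following holds for every $\theta\in[0,1]^d$. One may define, jointly with $\eta$, a random configuration $\sigma$ which is almost surely a ground configuration for $\eta$ and satisfies, for all $v\in\Z^d$ and $s\ge1$,
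\begin{equation}\label{eq:loc}
\P\big(\sigma_{(v,k)}\ne\sign(k-\theta\cdot v)\text{ for some $k$ with }|k-\theta\cdot v|\ge s\big)\le \frac Cs .
\end{equation}
\end{theorem}

Say that $\sigma$ \emph{has slope $\theta$} if the proportion of $(v,k)\in[-2^j,2^j]^D$ with $\sigma_{(v,k)}\neq\sign(k-\theta\cdot v)$ tends to $0$ as $j\to\infty$.

\begin{corollary}\label{cor:continuum}
Under the assumptions of Theorem \ref{thm:loc}, almost surely there is a ground configuration of slope $\theta$ for Lebesgue-almost every $\theta\in[0,1]^d$. In particular, the set of ground configurations has the cardinality of the continuum.
\end{corollary}

\noindent{\bf Covariant ground configurations.}
For $\theta=0$ no randomness beyond the disorder is needed. Let $G$ be the group of automorphisms of $\Z^D$ which leave the last coordinate unchanged. It acts by $(g\eta)_{xy}:=\eta_{gx,gy}$ and $(g\sigma)_x:=\sigma_{gx}$.

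\begin{theorem}\label{thm:cov}
Under the assumptions of Theorem \ref{thm:loc} there is a measurable map $\eta\mapsto\sigma^\eta$, defined on a $G$-invariant set of full probability, such that $\sigma^\eta$ is a non-constant ground configuration for $\eta$ and $\sigma^{g\eta}=g\sigma^\eta$ for all $g\in G$. Moreover, for some $C>0$,
\[
\P\big(\sigma^\eta_{(v,k)}\ne\sign k\big)\le \frac{C}{|k|}\qquad\text{for all $v\in\Z^d$ and $k\neq0$.}
\]
\end{theorem}

\noindent{\bf Existence result.}
Localization is not necessary for existence, and a weaker condition on $\alpha$ suffices for the latter.

\begin{theorem}\label{thm:exist}
Let $D\ge3$ and assume \eqref{eq:ass} with
\begin{equation}\label{eq:existrange}
\alpha<\frac32d+\frac{2d}{d+1}.
\end{equation}
Then almost surely there is a non-constant ground configuration.
\end{theorem}

Three remarks are in order.
\begin{enumerate}
\item Since $\alpha>D+1$, condition \eqref{eq:locrange} can be met if and only if $D\ge6$, and condition \eqref{eq:existrange} if and only if $D\ge3$. These are the dimensions in (b) and (c). For $D=3,4,5$, Theorem \ref{thm:exist} requires $\alpha<\frac{13}{3}$, $\alpha<6$ and $\alpha<\frac{38}{5}$, respectively.
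\item Both conditions are governed by the exponent
\begin{equation}\label{eq:zeta}
\zeta:=\frac\alpha2-\frac{3d}4=\frac{4-d}4+\frac{\alpha-D-1}2,
\end{equation}
which bounds the roughness of the interface (Theorem \ref{thm:heights}). They read $\zeta<0$ and $\zeta<\frac d{d+1}$.
\item Our constants degenerate as $\eps\to0$ in \eqref{eq:example}, so we do not settle (a)--(c) for the nearest-neighbor model itself. Also, our ground configurations are limits of periodic interfaces, and we make no claim about Dobrushin boundary conditions.
\end{enumerate}

\subsection{Background}

\subsubsection{Interfaces in disordered media}
The predictions behind (a) and (b) originate in the physics literature \cite{HH,F}. Before \cite{BGP}, localization at weak disorder was proved for a Solid-On-Solid approximation by Bovier--K\"ulske \cite{BK}. At arbitrary disorder, the closest result is that of Dembin--Elboim--Hadas--Peled \cite{DEHP} for real-valued height functions with quadratic energy. They prove localization for $d\ge5$, and bound the roughness exponent by $\frac{4-d}4$ for $d\le3$; compare \eqref{eq:zeta}. Their proof rests on an exact shear symmetry, which lattice spin systems lack. Without disorder, Adhikari--Gheissari--Peled \cite{AGP} localized sloped integer-valued height functions at low temperature when two coordinates of the slope vanish.

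\subsubsection{Plane-like minimizers}
In \emph{periodic} media there are minimizers at bounded distance from a hyperplane of any given direction. This is due to Caffarelli--de la Llave \cite{CL}, and to Cozzi--Dipierro--Valdinoci \cite{CDV} for long-range Ising models. The proofs use that a suitable minimizer does not cross its own translates (the Birkhoff property). In general stationary media plane-like minimizers need not exist \cite{BR}. Lemma \ref{lem:uncross} below is an approximate Birkhoff property for independent couplings.

\subsubsection{Long-range interactions}
For nonlocal perimeters, the crossing of two sets has an explicit cost. Savin--Valdinoci \cite{SV} and Cinti--Serra--Valdinoci \cite{CSV} exploit this by comparing a set with its translates, and we borrow the idea from them. The threshold \eqref{eq:locrange} is formally the one which appears, for $d=1$, in the long-range discrete Gaussian chain in a random field \cite{CDFL}.

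\subsubsection{Bigeodesics and Besicovitch sets}
For the planar nearest-neighbor model, non-constant ground configurations correspond to bigeodesics of first-passage percolation. A proof that these do not exist was announced in \cite{OAI}. Newman's heuristic for their absence weighs the number of available directions against the roughness \cite[Section 4.5.1]{ADH}, and \cite{BGP} suggest that the balance tips the other way when $D\ge3$. We make this rigorous with a second moment argument in the style of C\'ordoba \cite{Cor}. It parallels the theorems of Marstrand \cite{Mar} and Falconer \cite{Fal}, by which a set containing a hyperplane in every direction has positive measure once $D\ge3$.

\subsection{Overview of the proof}

We work with the minimal interface of slope $\theta$ over a torus of side $L$, held near a prescribed height by a very weak field. Let $A$ be the set of minus spins below it.

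\smallskip
\noindent\emph{Translating in distribution.}
A translate $A+z$ is far from minimal, since the couplings do not move with it. However, a description of $A$ at resolution $r$ has entropy of order $(L/r)^d\log r$ only. Concentration and a union bound then give a set $A'$ which looks like $A+z$ at resolution $r$, and whose energy in the \emph{original} couplings exceeds the minimum by about $r^{-d/2}$ per unit area. Union bounds over coarse descriptions go back to Fisher--Fr\"ohlich--Spencer \cite{FFS}, and were combined with symmetries of the disorder in \cite{DZ,BGP}. Here no energy gap is needed from the couplings being nearly constant, which is why the disorder may be strong.

\smallskip
\noindent\emph{The cost of crossing.}
Suppose that $A$ and $A'$ cross on scale $r$ with amplitude $\delta$. Replacing them by $A\cap A'$ and $A\cup A'$ saves the interaction between $A\setminus A'$ and $A'\setminus A$. By \eqref{eq:ass} this is at least of order $\delta^2r^{d-\alpha}$ per unit area. The saving cannot exceed $r^{-d/2}$, so $\delta\lesssim r^\zeta$. This remains meaningful for $\delta\ll1$.

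\smallskip
\noindent\emph{Iteration over scales.}
If $A$ and $A'$ hardly cross, then their difference has locally one sign and survives averaging over a larger scale. Hence the tilt of the interface on scale $r$ is bounded by its tilt on scale $Kr$, up to an error of order $r^{\zeta-1}$. We iterate this from scale $L$ downwards, as in Campanato's approach to elliptic regularity. For $\zeta<0$ the resulting height increments are summable over the scales.

\smallskip
\noindent\emph{Many directions.}
For $\zeta\ge0$ a single interface may miss any given finite set. But two interfaces whose slopes differ by $\delta$ can coincide, at typical points, only along a band of width about $\delta^{-1/(1-\zeta)}$. When $\zeta<\frac d{d+1}$ these overlaps are so small that the interfaces of all slopes together cover a positive proportion of the lattice.

\subsection{Reader's guide}
Section \ref{sec:notation} fixes notation. Section \ref{sec:periodic} introduces the periodic model, states the main technical result, Theorem \ref{thm:heights}, and deduces Theorem \ref{thm:loc} and Corollary \ref{cor:continuum} from it. Theorem \ref{thm:heights} is proved in Sections \ref{sec:density}--\ref{sec:heights}. Theorem \ref{thm:cov} is proved in Section \ref{sec:cov} and Theorem \ref{thm:exist} in Section \ref{sec:exist}. Section \ref{sec:open} lists some open problems.

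\section{Notation, conventions and concentration results}\label{sec:notation}

Constants $c,C>0$ may change from line to line. They depend only on $D,a,b,\alpha,\beta$, and on an exponent $\gamma$ where one has been fixed. Constants which also depend on a parameter $K$ are written $C_K$. A \emph{scale} is a power of two, $r\in\{1,2,4,\dots\}$. We write $g_+:=\max\{g,0\}$, and $e_1,\dots,e_D$ for the standard basis.

We identify $\sigma$ with the set $A=\{x:\sigma_x=-1\}$. For disjoint $U,U'\subset\Z^D$ let $\eta(U,U'):=\sum_{x\in U,y\in U'}\eta_{xy}$. Flipping the spins in a finite set $U$ changes $\frac12H^\eta$ by
\[
\Delta_U(\eta,\sigma):=\sum_{x\in U}\sum_{y\notin U}\eta_{xy}\sigma_x\sigma_y .
\]
The pairs $(\eta,\sigma)$ with $\eta$ obeying \eqref{eq:ass} form a compact space in the product topology, on which $\Delta_U$ is continuous. Call $\sigma$ \emph{$(R,\delta)$-stable at $x$} if $\Delta_U\ge-\delta$ for all $U\subset x+[-R,R]^D$. This is a closed condition on $(\eta,\sigma)$. It holds for all $R,\delta>0$ exactly when $\sigma$ is a ground configuration.

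A \emph{boundary edge} of $A$ is a nearest-neighbor edge with exactly one endpoint in $A$. We use two standard isoperimetric inequalities (see, e.g., \cite[Section 6.2]{BGP}). A finite set $U$ has at least $c|U|^{d/D}$ boundary edges. A lattice cube $B$ of side $r$ contains at least $\frac cr\min\{|B\cap A|,|B\setminus A|\}$ boundary edges of $A$.

Our only probabilistic input is Talagrand's inequality.

\begin{theorem}[{\cite[Theorem 7.12]{BLM}}]\label{thm:tal}
Let $F$ be a convex or concave function of finitely many independent $[0,1]$-valued random variables, which is $\lambda$-Lipschitz in the Euclidean norm. If $M$ is a median of $F$, then $\P(|F-M|\ge s)\le4e^{-s^2/(4\lambda^2)}$ for all $s>0$.
\end{theorem}

By a union bound, any $N$ such functions satisfy
\begin{equation}\label{eq:max}
\E\max_{i\le N}|F_i-\E F_i|\le C\lambda\sqrt{\log(2N)} .
\end{equation}
This bound passes to uniform limits. We will thus apply it to functions of countably many variables.

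\section{Periodic interfaces and a deduction of Theorem \ref{thm:loc}}\label{sec:periodic}

From now on we assume that $\zeta<1$, which is implied by either of \eqref{eq:locrange} and \eqref{eq:existrange}.

\subsection{The periodic model}
Let $L$ be a sufficiently large scale, let $\theta\in[0,1]^d\cap L^{-1}\Z^d$, and set
\[
\ell(v,k)=\ell_\theta(v,k):=k-\theta\cdot v,\qquad \Gamma:=\{(u,\theta\cdot u):u\in L\Z^d\},\qquad\Lambda:=[-\tfrac L2,\tfrac L2)^d\cap\Z^d .
\]
Then $\Gamma$ is a subgroup of $\Z^D$ with fundamental domain $\Lambda\times\Z$, and $\ell$ is $\Gamma$-invariant.

Every $\Gamma$-orbit of unordered pairs contains exactly one pair whose lexicographically smaller endpoint lies in $\Lambda\times\Z$. Give all pairs of the orbit the coupling of that pair. This defines a $\Gamma$-periodic field $\peta$. It obeys \eqref{eq:ass}, it agrees with $\eta$ on pairs inside $\Lambda\times\Z$, and distinct orbits carry independent couplings. Hence its law is invariant under all translations of $\Z^D$.

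For $\Gamma$-periodic sets we count per period. Thus $|U|_\Gamma$ is the number of orbits in $U$, $\Per(U)$ is the number of orbits of boundary edges, and
\[
\peta(U,U'):=\sum_{x\in U/\Gamma}\ \sum_{y\in U'}\peta_{xy}=\peta(U',U).
\]
For $z\in\Z^D$, at most $\|z\|_1\Per(U)$ orbits of sites $x$ have exactly one of $x,x+z$ in $U$. As $\beta>D+1$, this gives
\begin{equation}\label{eq:per}
a\Per(U)\le\peta(U,U^c)\le b\sum_{x\in U/\Gamma}\ \sum_{y\notin U}|x-y|^{-\beta}\le C\Per(U).
\end{equation}

For $t\in\R$ let $H_t:=\{x\in\Z^D:\ell(x)\le t\}$. A periodic set $A$ is \emph{$t$-admissible} if
\[
H_{t-L/4}\subset A\subset H_{t+L/4}.
\]
Its energy is
\[
\cE_t(A):=\peta(A,A^c)+\mu\Pin_t(A),\qquad\Pin_t(A):=\sum_{x\in(A\triangle H_t)/\Gamma}|\ell(x)-t|,\qquad \mu:=L^{-d/2-2\zeta_+}.
\]
Adding the orbit of $x$ to $A$ changes $\Pin_t(A)$ by $\ell(x)-t$. Since $\frac d2+2\zeta=\alpha-d>2$,
\begin{equation}\label{eq:mu}
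\mu L^2\to0\qquad\text{as }L\to\infty .
\end{equation}

Let $t\le t'$, let $A$ be $t$-admissible and let $A'$ be $t'$-admissible. Then $A\cap A'$ is $t$-admissible, $A\cup A'$ is $t'$-admissible, and
\begin{equation}\label{eq:submod}
\cE_t(A\cap A')+\cE_{t'}(A\cup A')\le\cE_t(A)+\cE_{t'}(A')-2\peta(A\setminus A',A'\setminus A).
\end{equation}
Indeed, the interaction terms satisfy this with equality, as one checks pair by pair. The pinning terms on the left exceed those on the right by $\mu(t-t')|A\setminus A'|_\Gamma\le0$.

Let $\GE_t$ be the minimum of $\cE_t$ over the finitely many $t$-admissible sets. By \eqref{eq:submod} there is a smallest minimizer, which we denote by $A_t$. Comparing it with $H_t$ and using \eqref{eq:per},
\begin{equation}\label{eq:area}
\Per(A_t)\le CL^d .
\end{equation}
Finally, the translation invariance of the law of $\peta$ gives, for each $z\in\Z^D$,
\begin{equation}\label{eq:law}
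\big(\cE_{t+\ell(z)}(B+z)\big)_B\overset{\text{law}}=\big(\cE_t(B)\big)_B,\qquad\text{and so}\qquad A_{t+\ell(z)}\overset{\text{law}}=A_t+z ,
\end{equation}
where $B$ ranges over the $t$-admissible sets.

\subsection{Heights of the periodic interface}
For $A=A_t$ and $v\in\Z^d$, let $k^+(v)$ be the largest $k$ with $(v,k)\in A$, and $k^-(v)$ the smallest $k$ with $(v,k)\notin A$. Define the \emph{overhang} $m$ and the \emph{height} $w$ by
\begin{align*}
m(v)&:=(k^+(v)-k^-(v))_+,\\
w(v)&:=\#\{k>0:(v,k)\in A\}-\#\{k\le0:(v,k)\notin A\}+\tfrac12-\theta\cdot v .
\end{align*}
Both are $L\Z^d$-periodic. The difference of the two counts lies between $k^-(v)-1$ and $k^+(v)$, so
\begin{equation}\label{eq:kpm}
|\ell(v,k^\pm(v))-w(v)|\le m(v)+1 .
\end{equation}

\begin{theorem}\label{thm:heights}
Let $V$ be uniform in $\Lambda$ and independent of $\eta$. The following hold uniformly in $L$, $\theta$ and $t$.
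\begin{enumerate}
\item If $\zeta<0$, then $\P(|w(V)-t|+m(V)\ge s)\le C/s$ for all $s\ge1$.
\item Let $\zeta_+<\gamma<1$. For all $s\ge1$ and all $u\in\Z^d$ with $\|u\|_\infty\le L$,
\[
\P(m(V)\ge s)\le Cs^{\gamma-1},\qquad\E|w(V+u)-w(V)|\le C|u|^\gamma .
\]
In addition, $\P(|w(V)-t|\ge L^\gamma)\to0$ as $L\to\infty$.
\end{enumerate}
\end{theorem}

The next lemma relates $A_t$ to the original couplings.

\begin{lemma}\label{lem:stable}
For all $R,\delta>0$ and all sufficiently large $L$ the following holds. If $x=(v,k)$ satisfies $\|v\|_\infty\le L/4$ and $|\ell(x)-t|\le L/8$, then $A_t$ is $(R,\delta)$-stable at $x$ for $\eta$.
\end{lemma}

\begin{proof}
Let $U\subset x+[-R,R]^D$. Flipping $U+\Gamma$ preserves admissibility, so it does not lower $\cE_t$. The change in $\cE_t$ differs from $\Delta_U$ in two ways. The pinning term contributes at most $\mu L|U|$. The pairs joining $U$ to the complement of $\Lambda\times\Z$ contribute at most $C|U|L^{D-\beta}$. Both bounds tend to zero.
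\end{proof}

\subsection{Deduction of Theorem \ref{thm:loc} and Corollary \ref{cor:continuum}}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Choose $\theta_L\in[0,1]^d\cap L^{-1}\Z^d$ converging to $\theta$, and consider the periodic model of slope $\theta_L$. Let $V$ be as above, and put $Z:=(V,\lfloor\theta_L\cdot V\rfloor)$ and $T:=-\ell(Z)\in[0,1)$. Let $\sigma^L$ be the configuration of $A_T$.

By \eqref{eq:law}, $(T,A_T)$ has the law of $(T,A_0-Z)$. For fixed $v$, the column of $A_0-Z$ over $v$ is a translate of the column of $A_0$ over $v+V$, which is uniform modulo $L\Z^d$. So Theorem \ref{thm:heights}(1) and \eqref{eq:kpm} show that $\sigma^L$ satisfies \eqref{eq:loc} with $\theta_L$ in place of $\theta$.

By compactness, $(\eta,\sigma^L)$ converges in law along a subsequence to a pair $(\eta,\sigma)$. By Lemma \ref{lem:stable} with $x=0$, almost surely $\sigma$ is $(R,\delta)$-stable at $0$ for all $R,\delta$. Hence it is a ground configuration. The estimate \eqref{eq:loc}, restricted to finitely many values of $k$, passes to the limit with a larger $C$. The full estimate follows by monotone convergence.
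\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:continuum}]
By \eqref{eq:loc}, the expected proportion of exceptional sites in $[-2^j,2^j]^D$ is at most $Cj2^{-j}$. This is summable, so $\sigma$ has slope $\theta$ almost surely. The set of pairs $(\eta,\theta)$ admitting a ground configuration of slope $\theta$ is a projection of a Borel set, hence universally measurable. Fubini's theorem gives the first claim. The second follows since a configuration has at most one slope.
\end{proof}

\section{Density estimates}\label{sec:density}

This section is deterministic: it applies to every periodic coupling field obeying \eqref{eq:ass}.

It is convenient to straighten the interface by the volume-preserving linear map
\[
x=(v,k)\mapsto\hat x:=(v,k-\theta\cdot v),
\]
which sends $\Gamma$ to $L\Z^d\times\{0\}$. Points of the image space $\R^D$ are written $y=(v,h)$, and $Q(y,r):=y+[-r,r]^D$. A site $x$ \emph{lies in} $Q(y,r)$ if $\hat x$ does. The map distorts distances by a bounded factor, uniformly in $\theta$.

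The following are standard estimates for minimal surfaces; for the nonlocal case see \cite{CRS}.

\begin{lemma}\label{lem:density}
Let $A=A_t$ and $1\le r\le10L$.
\begin{enumerate}
\item For every site $x$, at least $cr^D$ of the sites in $Q(\hat x,r)$ have the same spin as $x$.
\item Every cube $Q(y,r)$ contains at most $Cr^d$ boundary edges of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
After adjusting the constants, it suffices to treat $C\le r\le L/8$.

(1) We take $x\in A$, the other case being symmetric. If $\ell(x)-r/2\le t-L/4$, then the lowest quarter of the cube lies in $A$ by admissibility, and we are done.

Otherwise, for $0<\rho\le r/2$, let $U=U_\rho$ be the periodic set generated by the sites of $A$ in $Q(\hat x,\rho)$, and let $n(\rho):=|U|_\Gamma\ge1$. The set $A\setminus U$ is admissible, so $\peta(U,A^c)\le\peta(U,A\setminus U)+\mu Ln(\rho)$. Adding $\peta(U,A\setminus U)$ to both sides and using the isoperimetric inequality,
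\[
c\,n(\rho)^{d/D}\le\peta(U,U^c)\le2\peta(U,A\setminus U)+\mu Ln(\rho).
\]
The last term is at most $C\mu L^2n(\rho)^{d/D}$, so by \eqref{eq:mu} it can be absorbed on the left. No site of $A\setminus U$ lies in $Q(\hat x,\rho)$. Therefore
\[
c\,n(\rho)^{d/D}\le\sum_{x'\in A,\ \hat x'\in Q(\hat x,\rho)}\big(1+\rho-\|\hat x'-\hat x\|_\infty\big)^{D-\beta}.
\]
Integrate over $\rho\in[\rho_1,\rho_2]$. As $D-\beta<-1$, we get $(\rho_2-\rho_1)n(\rho_1)^{d/D}\le Cn(\rho_2)$. Thus the numbers $p_j:=r^{-D}n(\frac r4(1+2^{-j}))$ satisfy $p_{j+1}\le(C2^jp_j)^{D/d}$. If $p_0$ were smaller than a suitable constant, this would force $p_j\to0$. But $p_j\ge r^{-D}$ for all $j$. Hence $p_0\ge c$.

(2) Let $U$ be the periodic set generated by all sites in $Q(y,r)$. Compare $A$ with the admissible set $(A\setminus U)\cup(H_t\cap U)$. It follows that the total coupling of the pairs inside $U$ which are separated by $A$ is at most
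\[
\peta(U,U^c)+\peta(U\cap H_t,U\setminus H_t)+\mu L|U|_\Gamma .
\]
The first term is at most $Cr^d$ by \eqref{eq:per}. The second is at most $C\sum_{x\in U/\Gamma}(1+|\ell(x)-t|)^{D-\beta}\le Cr^d$. The third is at most $Cr^d$ by \eqref{eq:mu}. Since each boundary edge has coupling at least $a$, the claim follows.
\end{proof}

The \emph{cell} of a site $x$ is the image of $x+[-\frac12,\frac12)^D$ under the straightening map. Let $f_B\colon\R^D\to\{0,1\}$ be the indicator of the union of the cells of a set $B$. For functions $g$ on $\R^D$ which are $L\Z^d$-periodic in $v$, put
\[
\|g\|:=L^{-d}\int_{[0,L)^d\times\R}|g|,\qquad T_ug:=g(\cdot-u).
\]
Note that $f_{B+z}=T_{\hat z}f_B$ for $z\in\Z^D$. From now on $f:=f_{A_t}$. The total variation of $f$ in a region is at most a constant times the number of nearby boundary edges. So \eqref{eq:area} and Lemma \ref{lem:density}(2) give
\begin{equation}\label{eq:BV}
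\|f-T_uf\|\le C|u|,\qquad\quad\int_{Q(y,r)}|f-T_uf|\le C|u|r^d\quad\text{if }1\le r\le2L,\ \|u\|_\infty\le r .
\end{equation}

For a scale $r\le L$, an \emph{$r$-cube} is a set $rj+[0,r)^D$ with $j\in\Z^D$. Given a periodic set $B$, label an $r$-cube \emph{full} or \emph{empty} if $f_B$ is identically $1$ or identically $0$, respectively, on the concentric cube of side $3r$. Otherwise label it \emph{mixed}.

Let $\cC_t$ be the family of $t$-admissible sets $B$ such that $\Per(B)\le C_1L^d$ and, for every scale $r\le L$, there are at most $C_1(L/r)^d$ mixed $r$-cubes per period. This family does not depend on the couplings.

\begin{lemma}\label{lem:class}
If $C_1$ is large enough then $A_t\in\cC_t$. Moreover, for each scale $r\le L$, the members of $\cC_t$ give rise to at most $\exp(C(L/r)^d)$ different labelings of the $r$-cubes.
\end{lemma}

\begin{proof}
Near a mixed $r$-cube there are sites of both spins. By Lemma \ref{lem:density}(1), a lattice cube of side $Cr$ around it contains at least $cr^D$ sites of each spin, and hence at least $cr^d$ boundary edges. Each edge is counted for at most $C$ of the $r$-cubes, so the first claim follows from \eqref{eq:area}.

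For the second claim, admissibility determines the labels of all but $C$ of the $L$-cubes in a period. If a $2\rho$-cube is full or empty, then the $\rho$-cubes inside it have the same label. So given the labeling at scale $2\rho$, there are at most $3^{2^DC_1(L/2\rho)^d}$ labelings at scale $\rho$. Multiply these bounds over the scales $\rho\ge r$.
\end{proof}

\section{Uncrossing the interface and its translates}\label{sec:uncross}

The next lemma is the step which replaces the weak disorder assumption.

\begin{lemma}\label{lem:uncross}
Fix $z\in\Z^D$ and a deterministic partition of $\cC_t$ into $N$ classes, and write $A=A_t$. There is a random set $B$, belonging to the same class as $A$, such that $A':=B+z$ satisfies
\[
\E\,\peta(A\setminus A',A'\setminus A)\le CL^{d/2}\sqrt{\log(2N)} .
\]
In addition, $\E|\GE_t-\GE_{t+\ell(z)}|\le CL^{d/2}$.
\end{lemma}

\begin{proof}
Let $t':=t+\ell(z)$. For each class $\cP$ put
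\[
F(\cP):=\min_{B\in\cP}\cE_t(B),\qquad F'(\cP):=\min_{B\in\cP}\cE_{t'}(B+z),\qquad\Delta:=\max_\cP|F(\cP)-F'(\cP)| .
\]
By \eqref{eq:law}, $\E F(\cP)=\E F'(\cP)$.

Consider the independent variables $b^{-1}|x-y|^\beta\peta_{xy}\in[0,1]$, one for each orbit of pairs. Each of $\cE_t(B)$ and $\cE_{t'}(B+z)$ is an affine function of them. By \eqref{eq:per}, its coefficients are at most $b$ and have sum at most $C\Per(B)\le CL^d$. Hence $F(\cP)$ and $F'(\cP)$ are concave and $CL^{d/2}$-Lipschitz, and they are uniform limits of such functions of finitely many variables. By \eqref{eq:max},
\begin{equation}\label{eq:Delta}
\E\Delta\le CL^{d/2}\sqrt{\log(2N)} .
\end{equation}

By Lemma \ref{lem:class}, applied to $\peta$ and to its translate, both $A_t$ and $A_{t'}-z$ belong to $\cC_t$. Thus $\GE_t=\min_\cP F(\cP)$ and $\GE_{t'}=\min_\cP F'(\cP)$, and so $|\GE_t-\GE_{t'}|\le\Delta$. For the partition with one class, this proves the last assertion.

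Now let $\cP$ be the class of $A$, and let $B\in\cP$ attain $F'(\cP)$. Then
\[
\cE_{t'}(A')=F'(\cP)\le F(\cP)+\Delta=\GE_t+\Delta\le\GE_{t'}+2\Delta .
\]
Apply \eqref{eq:submod}, with the roles of $(t,A)$ and $(t',A')$ exchanged if $t'<t$. Its left side is at least $\GE_t+\GE_{t'}$. Therefore $\peta(A\setminus A',A'\setminus A)\le\Delta$, and \eqref{eq:Delta} completes the proof.
\end{proof}

\section{The tilt of the interface on all scales}\label{sec:tilt}

\subsection{Almost tangential translations}
For localization we must resolve height differences much smaller than $1$. We therefore need lattice vectors which are very nearly parallel to the interface.

\begin{lemma}\label{lem:cf}
For $1\le i\le d$ and each scale $r\le L$ there is an integer $q_i(r)\in[r/2,r]$, with $q_i(L)=L$, such that
\[
\omega(r):=\sum_{i=1}^d\dist(q_i(r)\theta_i,\Z)\qquad\text{satisfies}\qquad\sum_r\omega(r)\le C .
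\]
\end{lemma}

\begin{proof}
Let $1=n_0\le n_1<\dots<n_J$ be the denominators of the continued fraction convergents of $\theta_i$, and let $n_{J+1}:=\infty$. Then $n_J$ divides $L$. Recall that $\dist(n_j\theta_i,\Z)\le1/n_{j+1}$ and $n_{j+2}\ge2n_j$.

For $n_j\le r<n_{j+1}$, let $q_i(r)$ be the largest multiple of $n_j$ not exceeding $r$. Then $q_i(r)\ge r/2$ and $\dist(q_i(r)\theta_i,\Z)\le r/(n_jn_{j+1})$. The sum of this bound over the scales $r<n_{j+1}$ is at most $2/n_j$, and $\sum_j1/n_j\le4$.
\end{proof}

For $i\le d$ let $z_i(r):=q_i(r)e_i+k_ie_D\in\Z^D$, where $k_i$ is an integer nearest to $q_i(r)\theta_i$. Then $\hat z_i(r)$ differs from $q_i(r)e_i$ by a vertical vector of length at most $\omega(r)$. Let $q_D(r):=r$, and
\[
\cZ(r):=\{\pm z_1(r),\dots,\pm z_d(r),\,re_D\}.
\]

Let $S_r$ be convolution with the uniform probability density on the box $\prod_{i=1}^D[0,q_i(r)]$, and let $\Psi_r:=S_r^2$. If $S_r^{(i)}$ denotes the same averaging in all coordinates but the $i$th, then
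\begin{equation}\label{eq:deriv}
q_i(r)\,\partial_i\Psi_rf=S^{(i)}_rS_r\big(f-T_{q_i(r)e_i}f\big).
\end{equation}
Define
\[
\Xi_r:=r\Big(\sum_{i=1}^d|\partial_i\Psi_rf|+(\partial_D\Psi_rf)_+\Big),\qquad X(r):=\|\Xi_r\| .
\]
The quantity $X(r)$ measures how far $f$, smoothed on scale $r$, is from a non-increasing function of $h$ alone. We have $X(L)=0$ by \eqref{eq:deriv}. Indeed, $f$ is periodic in $v$, and $f\le T_{Le_D}f$ by admissibility.

\begin{proposition}\label{prop:tilt}
If $\zeta<0$ then $\sum_r\E X(r)\le C$, the sum being over the scales $r\le L$. If $\zeta_+<\gamma<1$ then $\E X(r)\le Cr^\gamma$ for all scales $r\le L$.
\end{proposition}

\subsection{Comparing two scales}
For $z\in\Z^D$ and an averaging operator $S$, let
\[
\Phi(z,S):=\big\|\big(S(f-T_{\hat z}f)\big)_+\big\| .
\]

\begin{lemma}\label{lem:compare}
Let $K\ge2$ and $r<L$ be scales, let $R:=\min\{Kr,L\}$ and let $z\in\cZ(r)$. Then
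\[
\E\,\Phi(z,S_r)\le C\,\E\,\Phi(z,\Psi_R)+C_Kr^\zeta\log(2r),
\]
where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
Fix $u\in[0,r)^D$ and let $\cG:=u+r\Z^D$. For periodic $g\ge0$ write
\[
\langle g\rangle:=L^{-d}r^D\sum_yg(y),
\]
where $y$ runs over one period of $\cG$. The average of $\langle g\rangle$ over $u$ equals $\|g\|$.

\emph{Step 1: The partition.} Put two members of $\cC_t$ in the same class if they have the same labeling of the $r$-cubes, and the same values of
\begin{equation}\label{eq:samples}
\big\lfloor r^{2D}S_rT_{\hat z}f_B(y)\big\rfloor\quad\text{and}\quad\big\lfloor r^{2D}\Psi_RT_{\hat z}f_B(y)\big\rfloor\qquad\text{for all }y\in\cG .
\end{equation}
Call $y\in\cG$ \emph{active} if $Q(y,10R)$ meets a mixed $r$-cube. This depends only on the labeling, and there are at most $C_K(L/r)^d$ active points per period.

If $y$ is not active, then $f_B$ is constant on $Q(y,10R)$, with a value determined by the labeling. Since $\|\hat z\|_\infty\le R$ and both kernels are supported in $[0,2R]^D$, the labeling then also determines \eqref{eq:samples} at $y$. By Lemma \ref{lem:class}, the number $N$ of classes satisfies $\log(2N)\le C_K(L/r)^d\log(2r)$.

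Let $A=A_t$, and let $A'=B+z$ be given by Lemma \ref{lem:uncross}. With $I:=\peta(A\setminus A',A'\setminus A)$ we have
\begin{equation}\label{eq:I}
\E I\le C_KL^dr^{-d/2}\sqrt{\log(2r)} .
\end{equation}
Write $f':=f_{A'}$, $g^+:=f_{A\setminus A'}$ and $g^-:=f_{A'\setminus A}$, so that $f-f'=g^+-g^-$. As $A$ and $B$ are in the same class, the functions $S_r(f'-T_{\hat z}f)$ and $\Psi_R(f'-T_{\hat z}f)$ vanish at inactive points of $\cG$. At active points they are at most $r^{-2D}$ in absolute value. Hence
\begin{equation}\label{eq:round}
\langle|S_r(f'-T_{\hat z}f)|\rangle+\langle|\Psi_R(f'-T_{\hat z}f)|\rangle\le C_Kr^{-D-d}\le C_Kr^\zeta .
\end{equation}

\emph{Step 2: Changing the scale.} The box defining $S_r$ has volume at least $2^{-d}r^D$, and each of its translates contains at most $2^D$ points of $\cG$. So $\langle S_rg^+\rangle\le C\|g^+\|$.

The box defining $S_R$ has all sides at least $r$, because $R\ge2r$. Each of its translates therefore contains at least $2^{-D}r^{-D}$ times its volume in points of $\cG$. So $\langle\Psi_Rg^+\rangle\ge2^{-D}\|S_Rg^+\|=2^{-D}\|g^+\|$.

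We also have the pointwise relations
\[
(S_r(f-f'))_+\le S_rg^+,\qquad\Psi_Rg^+=(\Psi_R(f-f'))_++\min\{\Psi_Rg^+,\Psi_Rg^-\}.
\]
Combining these facts with \eqref{eq:round},
\begin{equation}\label{eq:change}
\big\langle(S_r(f-T_{\hat z}f))_+\big\rangle\le C\big\langle(\Psi_R(f-T_{\hat z}f))_+\big\rangle+C\big\langle\min\{\Psi_Rg^+,\Psi_Rg^-\}\big\rangle+C_Kr^\zeta .
\end{equation}

\emph{Step 3: The crossing term.} If $y$ is inactive then $f=f'$ on $Q(y,9R)$, so the minimum vanishes at $y$. In general $\Psi_Rg^\pm(y)\le Cr^{-D}n^\pm(y)$, where $n^+(y)$ and $n^-(y)$ are the numbers of sites of $A\setminus A'$ and of $A'\setminus A$ in $Q(y,CR)$.

By the lower bound in \eqref{eq:ass}, any two sites in $Q(y,CR)$ have coupling at least $cR^{-\alpha}$. A given site lies in $Q(y,CR)$ for at most $C_K$ points $y\in\cG$. Summing over one period,
\begin{equation}\label{eq:tail}
\sum_yn^+(y)n^-(y)\le C_Kr^\alpha I .
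\end{equation}
By the Cauchy--Schwarz inequality over the active points,
\[
\big\langle\min\{\Psi_Rg^+,\Psi_Rg^-\}\big\rangle\le CL^{-d}\sum_{y\text{ active}}\sqrt{n^+(y)n^-(y)}\le C_KL^{-d/2}r^{(\alpha-d)/2}\sqrt I .
\]
By \eqref{eq:I}, the expectation of the right side is at most $C_Kr^{\alpha/2-3d/4}(\log(2r))^{1/4}\le C_Kr^\zeta\log(2r)$.

Insert this in the expectation of \eqref{eq:change}. The resulting inequality no longer involves $A'$. Averaging it over $u$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tilt}}
Let $K$, $r$ and $R$ be as in Lemma \ref{lem:compare}. By \eqref{eq:BV}, replacing $T_{q_i(r)e_i}f$ with $T_{\hat z_i(r)}f$ costs at most $C\omega(r)$ in norm. Since $\|\cdot\|$ is translation invariant,
\[
\|S_r(f-T_{\hat z}f)\|=\Phi(z,S_r)+\Phi(-z,S_r).
\]
Thus \eqref{eq:deriv} and Jensen's inequality give
\begin{equation}\label{eq:fine}
X(r)\le2\sum_{z\in\cZ(r)}\Phi(z,S_r)+C\omega(r).
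\end{equation}
In the other direction, $\Psi_R(f-T_{qe_i}f)=\int_0^qT_{se_i}\partial_i\Psi_Rf\,ds$ for all $i\le D$. Taking $|q|\le r$, with $q=r$ when $i=D$, and using \eqref{eq:BV} again,
\begin{equation}\label{eq:coarse}
\Phi(z,\Psi_R)\le\frac rRX(R)+C\omega(r)\qquad\text{for }z\in\cZ(r).
\end{equation}
Let $\chi(r):=\E X(r)$ for $r<L$, and $\chi(r):=0$ for $r\ge L$. Recall that $X(L)=0$. Then \eqref{eq:fine}, Lemma \ref{lem:compare} and \eqref{eq:coarse} yield, for all $r<L$,
\[
\chi(r)\le\frac{C_2}K\chi(Kr)+C\omega(r)+C_Kr^\zeta\log(2r),
\]
with $C_2$ independent of $K$.

If $\zeta<0$, take $K\ge2C_2$ and sum over the scales. By Lemma \ref{lem:cf}, $\sum_r\chi(r)\le\frac12\sum_r\chi(r)+C$.

If $\zeta_+<\gamma<1$, take $K$ so large that $C_2K^{\gamma-1}\le\frac12$. Then $\max_rr^{-\gamma}\chi(r)\le\frac12\max_rr^{-\gamma}\chi(r)+C$.

In both cases the quantity being bounded is finite, and the proposition follows. \qed

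\section{From tilts to heights}\label{sec:heights}

In this section we prove Theorem \ref{thm:heights}. Call a cube $Q(y,r)$ \emph{flat} if there is $h_0\in\R$ such that, within the cube, $f=1$ where $h<h_0-r/16$ and $f=0$ where $h>h_0+r/16$.

\begin{lemma}\label{lem:flat}
There are constants $r_0$ and $\eps\in\{2^{-1},2^{-2},\dots\}$, with $\eps r_0\ge1$, such that the following holds for all scales $r_0\le r\le L$. If $Q(y,r)$ is not flat, then
\[
\int_{Q(y,2r)}\Xi_{\eps r}\ge\eps^2r^D .
\]
\end{lemma}

\begin{proof}
Let $Q:=Q(y,2r)$ and $g:=\Psi_{\eps r}f$, and suppose that the integral is smaller than $\eps^2r^D$. Then
\[
\int_Q\Big(\sum_{i\le d}|\partial_ig|+(\partial_Dg)_+\Big)\le\eps r^d .
\]
Let $\bar g(h)$ be the average of $g$ over the horizontal slice of $Q$ at height $h$. The Poincar\'e inequality in each slice gives $\int_Q|g-\bar g|\le C\eps r^D$. Also $\int(\bar g')_+\,dh\le\eps$, so $\bar g$ is uniformly within $\eps$ of a non-increasing function $g^*$ of $h$. By \eqref{eq:BV}, $\int_Q|f-g|\le C\eps r^D$. Altogether, $\int_Q|f-g^*|\le C\eps r^D$.

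Since $f$ takes the values $0$ and $1$, we have $|f-1_{g^*\ge1/2}|\le2|f-g^*|$. Hence, for some $h_0$,
\begin{equation}\label{eq:halfspace}
\int_Q|f-1_{h\le h_0}|\le C\eps r^D .
\end{equation}

Suppose that $f=1$ at a point of $Q(y,r)$ with $h>h_0+r/16$. Apply Lemma \ref{lem:density}(1), with radius $r/32$, to the site whose cell contains that point. If $r_0$ is large, it follows that $f=1$ on a subset of $Q\cap\{h>h_0\}$ of volume at least $cr^D$. This contradicts \eqref{eq:halfspace} if $\eps$ is small enough. Points with $f=0$ and $h<h_0-r/16$ are excluded in the same way. So $Q(y,r)$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heights}]
\emph{Overhangs.} Note that $m\le L/2$. Suppose that $r/2\le m(v)<r$ for a scale $r_0\le r\le L$, and let $x:=(v,k^-(v))$. The cube $Q(\hat x,r)$ contains a site of $A_t$ at height at least $r/2$ above the site $x\notin A_t$. So it is not flat.

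We obtain one non-flat cube for each such $v$. Each point of $\R^D$ lies in at most $Cr^d$ of the doubled cubes. By Lemma \ref{lem:flat}, the proportion of such $v$ in $\Lambda$ is at most $CX(\eps r)/r$. Therefore, for $s\ge r_0$,
\[
\P(m(V)\ge s)\le C\sum_{s<r\le L}\frac{\E X(\eps r)}r .
\]
By Proposition \ref{prop:tilt} this is at most $C/s$ if $\zeta<0$, and at most $Cs^{\gamma-1}$ in general.

\emph{Height differences.} For $v\in\R^d$ let
\[
W(v):=t+\int_\R\big(f(v,h)-1_{h\le t}\big)\,dh .
\]
On $v_0+[-\frac12,\frac12)^d$, with $v_0\in\Z^d$, we have $W(v)=w(v_0)-\theta\cdot(v-v_0)$. So $|W(v)-w(v_0)|\le d/2$ there, and $W$ and $w$ have the same mean $\bar w$.

For periodic functions on $\R^d$, let $\|\cdot\|$ be the mean of the absolute value. Let $\psi_r$ be the horizontal part of the averaging $\Psi_r$. For $i\le d$ we have $\partial_i\psi_rW=\int\partial_i\Psi_rf\,dh$, so
\[
r\sum_{i\le d}\|\partial_i\psi_rW\|\le X(r).
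\]
Now $\|F-\psi_\rho F\|\le2\rho\sum_i\|\partial_iF\|$ for Lipschitz periodic $F$, and
\[
\psi_r-\psi_{2r}=(1-\psi_{2r})\psi_r-(1-\psi_r)\psi_{2r}.
\]
It follows that $\|\psi_rW-\psi_{2r}W\|\le4X(r)+X(2r)$. By \eqref{eq:BV}, $\|W-\psi_1W\|\le C$. Hence, for every scale $r\le L$ and every $u\in\Z^d$ with $\|u\|_\infty\le r$,
\begin{equation}\label{eq:osc}
\|W-\psi_rW\|+\|W(\cdot+u)-W\|\le C+C\sum_{\rho\le r}X(\rho).
\end{equation}
With Proposition \ref{prop:tilt}, this proves the bound on $\E|w(V+u)-w(V)|$. Since $\psi_LW=\bar w$, it also gives
\begin{equation}\label{eq:mean}
\E|w(V)-\bar w|\le C\quad\text{if }\zeta<0,\qquad\qquad\E|w(V)-\bar w|\le CL^\gamma\quad\text{in general.}
\end{equation}

\emph{The mean height.} Let $\mathcal F$ be the event that $Q((0,t),L)$ is flat. By Lemma \ref{lem:flat},
\[
\P(\mathcal F^c)\le C\,\E X(\eps L)/L .
\]
This is at most $C/L$ if $\zeta<0$, and it tends to $0$ in general.

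Let $1\le j<L/8$ be an integer, and suppose that $\mathcal F$ occurs and $\bar w\ge t+3j$. The flat cube covers a whole period of the interface, so $|\bar w-h_0|\le L/16$. Consequently $f=1$ for $h<t-L/8$, and $A_t$ is $(t+j)$-admissible. Moreover,
\begin{align*}
\Pin_{t+j}(A_t)-\Pin_t(A_t)&=-j\big(|A_t\setminus H_t|_\Gamma-|H_t\setminus A_t|_\Gamma\big)+\Pin_{t+j}(H_t)\\
&\le-j\big(\bar w-t-\tfrac12\big)L^d+j^2L^d\le-j^2L^d .
\end{align*}
Thus $\GE_t-\GE_{t+j}\ge\mu j^2L^d$. If instead $\bar w\le t-3j$, the same argument applies with $t-j$ in place of $t+j$. By the last assertion of Lemma \ref{lem:uncross} and Markov's inequality,
\begin{equation}\label{eq:center}
\P(|\bar w-t|\ge3j)\le\P(\mathcal F^c)+\frac{CL^{-d/2}}{\mu j^2}=\P(\mathcal F^c)+\frac{CL^{2\zeta_+}}{j^2}.
\end{equation}

For part (1) we may assume $C\le s\le L$, as $|w-t|+m<L$. It follows from the overhang bound, \eqref{eq:mean}, and \eqref{eq:center} with $j=\lfloor s/9\rfloor$. For the last claim of part (2), use \eqref{eq:mean} with an exponent in $(\zeta_+,\gamma)$, and \eqref{eq:center} with $j=\lfloor L^\gamma/6\rfloor$.
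\end{proof}

\section{Covariant ground configurations}\label{sec:cov}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Run the proof of Theorem \ref{thm:loc} with $\theta_L=0$, so that $T=0$. The law of $(\peta,A_0)$ is $G$-invariant, and $\peta$ agrees with $\eta$ on $\Lambda\times\Z$. So the limiting law of $(\eta,\sigma)$ is $G$-invariant. Let $\nu_\eta$ be the conditional law of $A=\{\sigma=-1\}$ given $\eta$. Let $A$ and $A'$ be two samples from $\nu_\eta$, independent given $\eta$.

We first show that almost surely one of $A,A'$ contains the other. Let $U:=[-R,R]^D\cap\Z^D$ and $Y:=U\cap(A\setminus A')$. Neither removing $Y$ from $A$ nor adding it to $A'$ lowers the energy. Adding these two inequalities gives $\sum_{x\in Y,y\notin Y}\eta_{xy}(1_A(y)-1_{A'}(y))\ge0$. Therefore
\begin{equation}\label{eq:order}
\eta(Y,A'\setminus A)\le\eta\big(Y,(A\setminus A')\setminus Y\big)\le\eta(Y,U^c).
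\end{equation}
By \eqref{eq:loc}, $\P((v,k)\in A\setminus A')\le C/(1+|k|)$. As $D-\beta<-1$,
\[
\E\,\eta(Y,U^c)\le C\sum_{x\in U}\frac1{1+|x_D|}\sum_{i=1}^D(1+R-|x_i|)^{D-\beta}\le CR^{d-1}\log R .
\]
Suppose that $\P(x\in A\setminus A',\ y\in A'\setminus A)>0$ for some $x$ and $y$. By invariance under horizontal translations and \eqref{eq:ass}, the left side of \eqref{eq:order} then has expectation at least a positive multiple of $R^d$ for large $R$. This is a contradiction.

It follows that for almost every $\eta$, and all $x$ and $y$,
\[
\nu_\eta(x\in A,\ y\notin A)\cdot\nu_\eta(y\in A,\ x\notin A)=0 .
\]
In other words, the events $\{x\in A\}$ are nested up to $\nu_\eta$-null sets, in the order of their probabilities $p_x(\eta):=\nu_\eta(x\in A)$. Let
\[
A^\eta:=\{x:p_x(\eta)>\tfrac12\},
\]
and let $\sigma^\eta$ be the corresponding configuration.

Let $U$ be any finite set. By the nesting, the $\nu_\eta$-probability that $A$ agrees with $A^\eta$ on $U$ equals
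\[
\min_{x\in U\cap A^\eta}p_x-\max_{x\in U\setminus A^\eta}p_x>0,
\]
where an empty minimum is $1$ and an empty maximum is $0$. So $A^\eta$ is in the support of $\nu_\eta$. The ground configurations form a closed set of full $\nu_\eta$-measure, and hence $\sigma^\eta$ is one of them.

Markov's inequality gives $\P(\sigma^\eta_x=\pm1)\le2\P(\sigma_x=\pm1)$. With \eqref{eq:loc}, this proves the stated estimate, and shows that $\sigma^\eta$ is almost surely non-constant. Finally, invariance of the joint law gives $p_x(g\eta)=p_{gx}(\eta)$ almost surely, for each $x$ and $g$. Since $G$ is countable, all these properties hold on a single $G$-invariant set of full probability.
\end{proof}

\section{Existence of non-constant ground configurations}\label{sec:exist}

In this section we prove Theorem \ref{thm:exist}. Condition \eqref{eq:existrange} allows us to fix exponents
\[
\zeta_+<\gamma_0<\gamma<\frac d{d+1}.
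\]
We use the periodic minimizers $A_t=A^\theta_t$ for all $t\in\Z$ and all slopes $\theta\in\Theta:=\{0,\frac1L,\dots,\frac{L-1}L\}^d$. All of them are built from the same field $\eta$.

\subsection{Marked sites}
Call $v\in\Z^d$ \emph{good} for $(\theta,t)$ if $m(v)\le M$, $|w(v)-t|\le L^\gamma$, and for every scale $r\le L$,
\[
(2r+1)^{-d}\sum_{\|u\|_\infty\le r}|w(v+u)-w(v)|\le Mr^\gamma .
\]
Apply Theorem \ref{thm:heights}(2) with exponent $\gamma_0$, together with Markov's inequality. The probability that $V$ is not good is at most
\[
CM^{\gamma_0-1}+o(1)+\frac CM\sum_rr^{\gamma_0-\gamma}.
\]
Fix $M$ so that this is at most $2^{-d-1}$ for all large $L$.

If $v$ and $v'$ are good and $\|v-v'\|_\infty\le r$, then the boxes of radius $r$ around them share at least a $2^{-d}$ fraction of their points. Averaging over the common points gives $|w(v)-w(v')|\le CMr^\gamma$.

A site is \emph{marked} for $(\theta,t)$ if it equals $(v,k^+(v))$ for a good $v\in\Lambda$. By \eqref{eq:kpm}, any two sites $x=(v,k)$ and $x'=(v',k')$ which are marked for $(\theta,t)$ satisfy
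\begin{equation}\label{eq:holder}
|\ell_\theta(x)-t|\le CL^\gamma,\qquad|\ell_\theta(x)-\ell_\theta(x')|\le C|v-v'|^\gamma .
\end{equation}

\subsection{Two moments}
Let $\Lambda':=[-\frac L4,\frac L4)^d\cap\Z^d$ and $\Omega:=\Lambda'\times\{0,\dots,L-1\}$. Define
\[
N(x):=L^{-d}\,\#\{(\theta,t)\in\Theta\times\Z:x\text{ is marked for }(\theta,t)\}.
\]

\begin{lemma}\label{lem:moments}
We have $\E\sum_{x\in\Omega}N(x)\ge cL^D$, and surely $\sum_{x\in\Omega}N(x)^2\le CL^D$.
\end{lemma}

\begin{proof}
Fix $\theta$. By \eqref{eq:law} for vertical translations, for every $(v,k)\in\Omega$,
\[
\sum_{t\in\Z}\P\big((v,k)\text{ is marked for }(\theta,t)\big)=\P\big(v\text{ is good for }(\theta,0)\big).
\]
The set $\Lambda'$ has $2^{-d}L^d$ points, and the expected number of them which are not good is at most $2^{-d-1}L^d$. This proves the first bound.

For the second, fix $\theta,\theta'\in\Theta$ and let $\delta:=\|\theta-\theta'\|_\infty$. Let $J(\theta,\theta')$ be the number of triples $(x,t,t')$ such that $x\in\Omega$ is marked for both $(\theta,t)$ and $(\theta',t')$. By the first inequality in \eqref{eq:holder}, any such triple has $|t|\le CL$ and $|t-t'|\le C(\delta L+L^\gamma)$. For given $t$, there is at most one marked site over each $v$.

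If $\delta\le L^{\gamma-1}$, this already gives $J(\theta,\theta')\le CL^{D+\gamma}$.

If $\delta>L^{\gamma-1}$, choose $i$ with $|\theta_i-\theta_i'|=\delta$, and fix $t$ and $t'$. Suppose that $x=(v,k)$ and $x'=(v',k')$ are both marked for both pairs, and that $v-v'$ is parallel to $e_i$. By the second inequality in \eqref{eq:holder},
\[
\delta|v-v'|=\big|(\ell_\theta-\ell_{\theta'})(x)-(\ell_\theta-\ell_{\theta'})(x')\big|\le C|v-v'|^\gamma .
\]
So at most $C\delta^{-1/(1-\gamma)}$ such sites lie over each of the at most $L^{d-1}$ lines in direction $e_i$. There are at most $C\delta L^2$ relevant pairs $(t,t')$. Hence $J(\theta,\theta')\le CL^D\delta^{-\gamma/(1-\gamma)}$.

In both cases,
\[
J(\theta,\theta')\le CL^D\max\{\delta,L^{-1}\}^{-\gamma/(1-\gamma)} .
\]
Since $\frac\gamma{1-\gamma}<d$, the average of the right side over $\theta'\in\Theta$ is at most $CL^D$. It remains to note that $\sum_{x\in\Omega}N(x)^2=L^{-2d}\sum_{\theta,\theta'}J(\theta,\theta')$.
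\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
By Lemma \ref{lem:moments} and the Cauchy--Schwarz inequality, the expected number of $x\in\Omega$ with $N(x)>0$ is at least $cL^D$. So some deterministic $x_L\in\Omega$ satisfies $\P(N(x_L)>0)\ge c$, with $c$ independent of $L$.

Let $\mathcal S(x,R,\delta)$ be the set of $\eta$ for which some configuration is $(R,\delta)$-stable at $x$ and has opposite spins at $x$ and $x+e_D$. It is compact, being the projection of a compact set, and its probability does not depend on $x$.

If $x_L$ is marked for $(\theta,t)$, then $x_L\in A^\theta_t$ and $x_L+e_D\notin A_t^\theta$. By \eqref{eq:holder} and Lemma \ref{lem:stable}, it follows that $\eta\in\mathcal S(x_L,R,\delta)$ once $L$ is large in terms of $R$ and $\delta$. Therefore
\[
\P(\mathcal S(0,R,\delta))\ge c\qquad\text{for all }R,\delta>0 .
\]
The sets $\mathcal S(0,n,1/n)$ decrease with $n$, so their intersection has probability at least $c$. For $\eta$ in the intersection, a subsequential limit of the witnessing configurations is a ground configuration with $\sigma_0\ne\sigma_{e_D}$.

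The existence of a non-constant ground configuration is a translation-invariant event of the independent field $\eta$. By ergodicity it has probability one. \qed

\section{Discussion and open problems}\label{sec:open}

\subsection{Removing the tail}
In the proofs of Theorems \ref{thm:loc} and \ref{thm:exist}, the lower bound on couplings between non-adjacent sites is used only in \eqref{eq:tail}. Lemma \ref{lem:uncross} remains true in the nearest-neighbor model with couplings bounded away from $0$ and $\infty$. There, however, it says only that $A\setminus A'$ and $A'\setminus A$ are rarely adjacent. It does not prevent two interfaces from exchanging order across a wide region in which they coincide.

A lower bound on the cost of such crossings is akin to a curvature bound for the surface tension. Bounds of that kind are not known even for planar first-passage percolation; see the discussion in \cite{AB}. Extending our theorems to all $\alpha$ would be a natural intermediate goal.

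\subsection{Dobrushin boundary conditions}
Periodic boundary conditions make \eqref{eq:law} an exact symmetry. Under Dobrushin boundary conditions, translating the interface also moves the boundary. We expect that this interface is localized as well under the assumptions of Theorem \ref{thm:loc}, and that the bound $C/s$ in \eqref{eq:loc} is far from optimal.

\subsection{Dimensions four and five}
For $D=4,5$ our method gives existence but not localization. It treats all slopes alike, whereas localization in these dimensions is expected to come from pinning by the lattice in special directions. It would be interesting to combine the two mechanisms, and so to reach the horizontal interface in $D=5$ at strong disorder.

\subsection{Positive temperature}
Lemma \ref{lem:uncross} suggests a similar comparison of free energies. The deterministic estimates of Section \ref{sec:density} would have to be replaced by ones which tolerate thermal bubbles.

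\end{document}
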